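\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Diagonal Ramsey via short books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that
\[R(k+1,k+1)\le\exp(-c\sqrt{k})\binom{2k}{k}\]
for all $k\ge3$, and of the corresponding bound for $R(k+1,\ell+1)$ when $k$ and $\ell$ are comparable. This implies Sah's theorem, in which the saving is $\exp(-c(\log k)^2)$. The proof combines Thomason's induction with the bounded case of a geometric lemma of Balister et al. It needs neither subgraph counting nor density increments.
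\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Let $R(k,\ell)$ denote the least $n$ for which every red/blue coloring of the edges of $K_n$ has a red $K_k$ or a blue $K_\ell$. The recursion $R(k+1,\ell+1)\le R(k,\ell+1)+R(k+1,\ell)$ of Erd\H{o}s and Szekeres \cite{ES35} gives
\begin{equation}\label{eq:ES}
R(k+1,\ell+1)\le\binom{k+\ell}{k}.
\end{equation}
For comparable $k$ and $\ell$, R\"odl (see \cite{GR87}) saved a power of $\log k$ in \eqref{eq:ES}, Thomason \cite{Tho88} a power of $k$, and Conlon \cite{Con09} a superpolynomial factor. Sah \cite{Sah23} refined the method of Thomason and Conlon to save $\exp(-c(\log k)^2)$. Campos, Griffiths, Morris, and Sahasrabudhe \cite{CGMS26} then obtained an exponential saving by a different method.

The purpose of this paper is to give a simple proof of Sah's theorem. The argument yields somewhat more.

\begin{theorem}\label{thm:main}
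For some absolute constant $c>0$, every $k\ge3$ satisfies
\[R(k+1,k+1)\le e^{-c\sqrt{k}}\binom{2k}{k}.\]
\end{theorem}

It applies equally well whenever the ratio of the two clique sizes is bounded.

\begin{theorem}\label{thm:main-2}
Let $\varepsilon\in(0,1/2)$. There exists $c_\varepsilon>0$ such that, if $\varepsilon k\le\ell\le k$ and $\ell\ge c_\varepsilon^{-1}$, then
\[R(k+1,\ell+1)\le e^{-c_\varepsilon\sqrt{k}}\binom{k+\ell}{k}.\]
\end{theorem}

Since $(\log k)^2\le3\sqrt{k}$ for all $k\ge1$, these statements imply Theorems~1.1 and~1.2 of \cite{Sah23} after dividing the constants by $3$. They are weaker than the known exponential bounds; our contribution is the proof, which uses no outside result other than the Erd\H{o}s--Szekeres recursion.

\subsection{The Ramsey problem}\label{sub:ramsey}
Here is the idea, in the case $k=\ell$. Take a largest coloring with no monochromatic $K_{k+1}$, on $n$ vertices, and suppose that the ratio of the two sides of \eqref{eq:ES} grows by a factor of at most $e^{\nu}$ for each unit by which we lower $k$ or $\ell$. Thomason \cite{Tho88} observed that such a coloring is tightly constrained. All degrees are $(1/2+O(\nu))n$, and the common neighborhood of a monochromatic $t$-clique, in the color of that clique, has size at most
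\begin{equation}\label{eq:sketch}
2^{-t}\exp\bigg(t\nu-\frac{1}{2k}\binom t2\bigg)n.
\end{equation}
When $\nu$ is much smaller than $t/k$, this is less than the $2^{-t}n$ of a random coloring. So a single $t$-clique with close to $2^{-t}n$ common neighbors forces $\nu=\Omega(t/k)$. Accumulated over $\Omega(k)$ steps, this gives a saving of $e^{-\Omega(t)}$.

The papers \cite{Tho88,Con09,Sah23} obtain such a clique by proving that the coloring is quasirandom and then counting all cliques. This counting is the main work in \cite{Con09,Sah23}, and Sah showed that his counting lemma cannot be extended beyond $t=O(\log k)$. We instead construct one clique greedily, using only the degrees, and reach $t$ of order $\sqrt{k}$.

\subsection{Other Ramsey results}\label{sub:other}
The proof in \cite{CGMS26} has been shortened twice. Gupta, Ndiaye, Norin, and Wei \cite{GNNW24} recast it as an induction and showed that $R(k,k)\le3.8^{k+o(k)}$. Their argument is very short for $\ell<0.69k$, but considerably more technical on the diagonal. Balister, Bollob\'as, Campos, Griffiths, Hurley, Morris, Sahasrabudhe, and Tiba \cite{BBC26} found a different proof, which also works for more colors and is the simplest earlier treatment of the diagonal case that we know. See \cite{Mor26,Wig26} for expositions, \cite{CFW26,LW26} for further numerical improvements, and \cite{NT26} for a refinement of the geometric lemma of \cite{BBC26}.

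\subsection{Correlation and books}\label{sub:books}
A monochromatic clique together with its common neighborhood in the same color is called a \emph{book}, and the clique is its \emph{spine}. Our way of building books comes from \cite{BBC26}. Lemma~\ref{lem:correlation} is a bounded, two-color form of the geometric lemma \cite[Lemma~3.1]{BBC26}. The two ideas in its proof, positivity of moments and a test function made from $\cosh\sqrt{x}$, are due to those authors; we have only adjusted the function to shorten the verification. The process in Proposition~\ref{prop:book} is their book algorithm with the density-boost steps deleted.

What appears to be new is the observation that those steps are unnecessary once the algorithm is run inside Thomason's induction. In \cite{BBC26} the book is compared directly with the Erd\H{o}s--Szekeres bound. A spine of size $t$ then gains a factor $e^{\Theta(t^2/k)}$, which is only a constant when $t$ has order $\sqrt{k}$, and density boosts are needed to build longer spines. Compared with \eqref{eq:sketch}, however, a constant gain already gives a contradiction. We can therefore omit the boosts and their analysis, the tail estimate in the geometric lemma, and the preliminary regularization of degrees. On the side of the induction, one extremal choice replaces the smooth weight functions of \cite{Con09,Sah23}.

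\subsection{Notation}\label{sub:notation}
Logarithms are natural, and a \emph{coloring} is a red/blue coloring of the edges of a complete graph. For a set $S$ of vertices, $N_R(S)$ is the set of vertices outside $S$ that are joined in red to every vertex of $S$, and $N_B(S)$ is its blue counterpart. In particular, $N_R(\emptyset)=N_B(\emptyset)$ is the whole vertex set.

\subsection{Outline}\label{sub:outline}
Section~\ref{sec:books} finds a book in any large coloring with given minimum degrees. Section~\ref{sec:ramsey} compares that book with the precise form of \eqref{eq:sketch} and deduces both theorems.

\section{Short books}\label{sec:books}

\subsection{Correlation of events}
We first show that, given two families of events, many pairs of indices are almost nonnegatively correlated in both families at once.

\begin{lemma}\label{lem:correlation}
Let $\alpha,\gamma\in(0,1]$ and let $X$ be a nonempty finite set. Let $(E_u)_{u\in X}$ and $(F_u)_{u\in X}$ be families of events, each family in its own finite probability space, with every event having probability at least $\gamma$. Call $(u,v)\in X^2$ \emph{good} if
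\[\PP(E_u\cap E_v)\ge(1-\alpha)\PP(E_u)\PP(E_v)\quad\text{and}\quad\PP(F_u\cap F_v)\ge(1-\alpha)\PP(F_u)\PP(F_v).\]
Then at least $e^{-6/\sqrt{\alpha\gamma}}|X|^2$ pairs are good.
\end{lemma}

\begin{proof}
Consider the vectors $\sigma_u=\sqrt{2/\alpha}\,(\mathbf{1}_{E_u}/\PP(E_u)-1)$ in $L^2$. Their inner products are
\[x_{uv}=\langle\sigma_u,\sigma_v\rangle=\frac{2}{\alpha}\bigg(\frac{\PP(E_u\cap E_v)}{\PP(E_u)\PP(E_v)}-1\bigg)\le L,\qquad\text{where }L=\frac{2}{\alpha\gamma}.\]
Define $\tau_u$ and $y_{uv}=\langle\tau_u,\tau_v\rangle$ in the same way from the events $F_u$. A pair is good exactly when $x_{uv},y_{uv}\ge-2$. For independent uniform $u,v\in X$ and integers $i,j\ge0$, we have
\begin{equation}\label{eq:moments}
\EE_{u,v}\,x_{uv}^iy_{uv}^j=\big\lVert\EE_u\,\sigma_u^{\otimes i}\otimes\tau_u^{\otimes j}\big\rVert^2\ge0.
\end{equation}

Now let
\[h(x)=\bigg(\sum_{j\ge0}\frac{x^j}{(2j)!}\bigg)^2,\qquad f(x,y)=(1+x)h(y)+(1+y)h(x).\]
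The power series of $f$ converges everywhere and has nonnegative coefficients and constant term $2$. Hence $\EE_{u,v}f(x_{uv},y_{uv})\ge2$ by \eqref{eq:moments}.

We have $h(x)=\cosh^2\sqrt{x}=1+\sinh^2\sqrt{x}$ for $x\ge0$, and $h(x)=1-\sin^2\sqrt{-x}$ for $x\le0$. Thus $h(x)\ge\max(0,1+x)$ for all real $x$, and $h(x)\le1$ for $x\le0$. If $x\le-2$, it follows that
\[f(x,y)\le-h(y)+h(y)h(x)\le0,\]
and by symmetry $f(x,y)\le0$ if $y\le-2$. So only good pairs contribute positively to the expectation. Finally, $f(x,y)\le2h(x)h(y)\le2e^{4\sqrt{L}}$ whenever $x,y\le L$. The proportion of good pairs is therefore at least $e^{-4\sqrt{L}}\ge e^{-6/\sqrt{\alpha\gamma}}$.
\end{proof}

\subsection{Building a book}
We now grow a red clique and a blue clique from a common pool of vertices, using Lemma~\ref{lem:correlation} to choose each new vertex.

\begin{proposition}\label{prop:book}
Let $t\ge1$ be an integer, let $0<\alpha\le1/(2t)$, and let $p,q\ge2\gamma$ with $\gamma\in(0,1]$. Consider a coloring on $n\ge e^{16t/\sqrt{\alpha\gamma}}$ vertices in which every vertex has at least $pn$ red neighbors and at least $qn$ blue neighbors. Then there is a red $t$-clique $S$ or a blue $t$-clique $T$ satisfying, respectively,
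\[|N_R(S)|\ge p^t(1-\alpha)^{\binom t2}n\qquad\text{or}\qquad|N_B(T)|\ge q^t(1-\alpha)^{\binom t2}n.\]
\end{proposition}

\begin{proof}
Put $\theta=e^{-6/\sqrt{\alpha\gamma}}$, so that $n\ge(4/\theta)^{2t}$. We maintain a red clique $S$, a blue clique $T$, and a set $X\subseteq N_R(S)\cap N_B(T)$ of size at least $(\theta/4)^{|S|+|T|}n$, such that every $u\in X$ satisfies
\begin{equation}\label{eq:invariant}
\frac{|N_R(S\cup\{u\})|}{|N_R(S)|}\ge p(1-\alpha)^{|S|}\qquad\text{and}\qquad\frac{|N_B(T\cup\{u\})|}{|N_B(T)|}\ge q(1-\alpha)^{|T|}.
\end{equation}
Initially $S=T=\emptyset$ and $X$ is the whole vertex set.

Suppose that $|S|,|T|<t$; then $\theta|X|\ge2$. For $u\in X$, let $E_u$ be the event that a uniformly random vertex of $N_R(S)$ is a red neighbor of $u$, and let $F_u$ be the event that a uniformly random vertex of $N_B(T)$ is a blue neighbor of $u$. Their probabilities are the two ratios in \eqref{eq:invariant}, which are at least $\gamma$ because $(1-\alpha)^t\ge1/2$. By Lemma~\ref{lem:correlation}, there is $v\in X$ such that $(u,v)$ is good for at least $\theta|X|$ vertices $u\in X$. Among these is a set $X'$ of at least $(\theta|X|-1)/2\ge\theta|X|/4$ vertices, distinct from $v$, that are all joined to $v$ in the same color.

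If this color is red, replace $(S,T,X)$ by $(S\cup\{v\},T,X')$. For $u\in X'$, the first ratio in \eqref{eq:invariant} becomes $\PP(E_u\cap E_v)/\PP(E_v)\ge(1-\alpha)\PP(E_u)$, and the second is unchanged. So all of our conditions persist. If the color is blue, the same reasoning applies to $(S,T\cup\{v\},X')$.

Continue until one of the cliques, say $S$, has $t$ vertices. By \eqref{eq:invariant}, adding the $(i+1)$st vertex to $S$ multiplied $|N_R(S)|$ by at least $p(1-\alpha)^i$. Taking the product over $0\le i<t$ gives the result.
\end{proof}

\section{Ramsey numbers}\label{sec:ramsey}

\subsection{Critical colorings}
For integers $a,b\ge0$, let $r(a,b)=R(a+1,b+1)-1$. This is the largest number of vertices in a coloring with no red $K_{a+1}$ and no blue $K_{b+1}$. Set
\[\rho(a,b)=r(a,b)\Big/\binom{a+b}{a},\]
so that $\rho(a,b)\le1$ by \eqref{eq:ES}.

\begin{definition}
Let $\nu>0$. The pair $(a,b)$ is \emph{$\nu$-critical} if $\rho(a-i,b-j)\le e^{(i+j)\nu}\rho(a,b)$ for all $0\le i\le a$ and $0\le j\le b$.
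\end{definition}

The next lemma is Thomason's observation \cite{Tho88}, in the form that we need.

\begin{lemma}\label{lem:critical}
Let $(a,b)$ be $\nu$-critical with $a,b\ge1$, and put $p=a/(a+b)$ and $q=b/(a+b)$. In a coloring on $n=r(a,b)$ vertices with no red $K_{a+1}$ and no blue $K_{b+1}$, every red $s$-clique $S$ satisfies
\[|N_R(S)|\le p^s\exp\bigg(s\nu-\frac qa\binom s2\bigg)n.\]
The same holds for blue cliques, with $(a,p)$ and $(b,q)$ interchanged.
\end{lemma}

\begin{proof}
We have $s\le a$, and $N_R(S)$ contains no red $K_{a-s+1}$ and no blue $K_{b+1}$. Hence
\[|N_R(S)|\le r(a-s,b)\le e^{s\nu}\rho(a,b)\binom{a+b-s}{b}=e^{s\nu}n\prod_{i=0}^{s-1}\frac{a-i}{a+b-i}.\]
It remains to note that
\[\frac{a-i}{a+b-i}=p-\frac{iq}{a+b-i}\le p\Big(1-\frac{iq}{a}\Big)\le pe^{-iq/a}.\qedhere\]
\end{proof}

For small $\nu$, this upper bound is incompatible with Proposition~\ref{prop:book} unless the coloring has few vertices.

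\begin{proposition}\label{prop:critical}
Let $\gamma\in(0,1/16)$, let $k$ be sufficiently large in terms of $\gamma$, and put $\nu=\gamma^4/(16\sqrt{k})$. If $(a,b)$ is $\nu$-critical and $8\gamma k\le a,b\le k$, then $r(a,b)<e^{4\gamma k}$.
\end{proposition}

\begin{proof}
Suppose that $n=r(a,b)\ge e^{4\gamma k}$, and take a coloring and $p,q$ as in Lemma~\ref{lem:critical}. Note that $p,q\ge4\gamma$. Set
\[\alpha=\gamma/k,\qquad t=\big\lfloor\gamma^2\sqrt{k}/4\big\rfloor.\]
Since $k$ is large, we have $t\ge1$, $\alpha\le1/(2t)$, and $1/n\le\nu\le\gamma/2$. Also,
\[16t/\sqrt{\alpha\gamma}=16t\sqrt{k}/\gamma\le4\gamma k\le\log n.\]

By Lemma~\ref{lem:critical} with $s=1$, every red degree is at most $pe^\nu n\le(p+2\nu)n$. So every blue degree is at least
\[n-1-(p+2\nu)n\ge(q-3\nu)n\ge q\Big(1-\frac{3\nu}{4\gamma}\Big)n\ge qe^{-\nu/\gamma}n,\]
where we used $e^{-x}\le1-3x/4$ for $0\le x\le1/2$. Likewise, every red degree is at least $pe^{-\nu/\gamma}n$.

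We may therefore apply Proposition~\ref{prop:book} with densities $pe^{-\nu/\gamma}$ and $qe^{-\nu/\gamma}$, both of which are at least $2\gamma$. Our hypotheses are symmetric in the colors, so assume that it yields a red $t$-clique $S$. Combining its lower bound with Lemma~\ref{lem:critical}, and using $1-\alpha\ge e^{-2\alpha}$ and $q/a\ge4\alpha$, we obtain
\[\exp\bigg(-\frac{t\nu}{\gamma}-2\alpha\binom t2\bigg)\le\frac{|N_R(S)|}{p^tn}\le\exp\bigg(t\nu-4\alpha\binom t2\bigg).\]
Thus $\alpha(t-1)\le\nu+\nu/\gamma\le2\nu/\gamma$, which says that $t-1\le\gamma^2\sqrt{k}/8$. For large $k$ this contradicts the choice of $t$.
\end{proof}

\subsection{The induction}
It remains to show that a failure of Theorem~\ref{thm:main-2} produces a critical pair with $r(a,b)$ large. We phrase the induction as an extremal choice.

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
Let $\gamma=\varepsilon/16$, so that $16\gamma k\le\ell\le k$. By taking $c_\varepsilon$ small we may assume that $k$ is large in terms of $\gamma$. Let $\nu=\gamma^4/(16\sqrt{k})$, and suppose for contradiction that $\rho(k,\ell)\ge e^{-\nu\ell/2}$.

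Choose $0\le a\le k$ and $0\le b\le\ell$ to maximize $e^{(a+b)\nu}\rho(a,b)$. Then $(a,b)$ is $\nu$-critical, and comparison with $(k,\ell)$ gives
\[1\ge\rho(a,b)\ge e^{(k-a+\ell-b)\nu}e^{-\nu\ell/2}.\]
Hence $(k-a)+(\ell-b)\le\ell/2$, and so $a,b\ge\ell/2\ge8\gamma k$. The same display gives $\rho(a,b)\ge e^{-\nu\ell/2}$. Since $\binom{a+b}{a}\ge2^{\min(a,b)}$, we find that
\[r(a,b)\ge e^{-\nu\ell/2}\,2^{\ell/2}\ge e^{\ell/4}\ge e^{4\gamma k},\]
contrary to Proposition~\ref{prop:critical}.

Therefore $\rho(k,\ell)<e^{-\nu\ell/2}\le e^{-\gamma^5\sqrt{k}/2}$. As $R(k+1,\ell+1)\le2r(k,\ell)$ and $k$ is large, the theorem follows for any sufficiently small $c_\varepsilon\le\gamma^5/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:main-2} covers all but finitely many $k$. After decreasing $c$, it is enough to check that \eqref{eq:ES} is strict for $k=\ell\ge3$. We recall the parity argument of Greenwood and Gleason \cite{GG55}. In a coloring of $K_9$ with no red $K_3$ and no blue $K_4$, red degrees are at most $3$ and blue degrees at most $5$, by \eqref{eq:ES}. The red graph would thus be $3$-regular on nine vertices, which is impossible. So $R(3,4)\le9<\binom52$, and the Erd\H{o}s--Szekeres recursion carries this strict inequality to all $k\ge2$ and $\ell\ge3$.
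\end{proof}

\end{document}
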